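# The exact range of completeness for complex anharmonic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all $\alpha>0$ and $c\in\mathbb C\setminus(-\infty,0]$ for which the eigenfunctions of $-\Delta+c|x|^\alpha$ are complete, in every dimension. For $\alpha<2$ they are complete if and only if $|\arg c|<\Theta(\alpha)$, where $\Theta(\alpha)\in(\pi/2,\pi)$ is explicit. In particular they are complete for $c=i$ and every $\alpha>0$, which solves a problem of Almog. We also prove a completeness theorem for a class of accretive potentials that may grow only slightly faster than $\log x$.

## 1. Background and results

Consider
$$L=-\Delta+c|x|^\alpha,\qquad \alpha>0,\quad c\in\mathbb C\setminus(-\infty,0],\tag{1.1}$$
on $\mathbb R^d$, or on the half-line with a Dirichlet or Neumann condition. It is defined by its quadratic form and has compact resolvent.

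These operators are the standard examples of rapid growth of spectral projections [5, 6, 8]. Starting from them, Mityagin, Siegl and Viola [13] constructed complete eigensystems with many other growth rates. For (1.1) itself, however, it was not known in general whether the eigenfunctions span a dense subspace. The best previous results, in dimension one, are the following.

* The method of Keldysh and Lidskii [10, 12] gives completeness for $|\arg c|<2\pi\alpha/(\alpha+2)$; see [2, 15]. This covers all $c$ when $\alpha\ge2$, and it covers $c=i$ when $\alpha>2/3$.
* Savchuk and Shkalikov [15] proved completeness for $\alpha=1$ and $|\arg c|<5\pi/6$.
* Tumanov [16, 17] enlarged the Keldysh angle for each $\alpha\in(0,2)$, to an angle smaller than $\min(\pi,\pi\alpha)$.

Almog [1, Problem 1.1] asked whether completeness holds for $c=i$ and all $0<\alpha\le2/3$. Tumanov's theorem gives this for $\alpha>\alpha_0$, with some $\alpha_0\in(1/2,2/3)$. I know of no earlier incompleteness result for (1.1).

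By scaling and conjugation we may assume $c=e^{i\theta}$ with $0<\theta<\pi$, the case $\theta=0$ being self-adjoint. Put
$$\rho=\frac12+\frac1\alpha,\qquad \ell=\frac\pi\rho,\qquad \varphi_*=\frac{2\theta}{\alpha+2},\qquad B=\int_0^1\sqrt{1-t^\alpha}\,dt .$$
Square roots are principal unless stated otherwise. For $0\le\varphi\le\theta$ let $t_0=(\sin\varphi/\sin\theta)^{1/\alpha}$ and
$$g(\varphi)=\operatorname{Im}\int_0^{t_0}\sqrt{e^{i\varphi}-ct^\alpha}\,dt,\qquad h(\varphi)=g(\varphi)-2B\sin\big(\rho(\varphi-\varphi_*)_+\big).$$
Set $g(\varphi)=0$ for $\varphi<0$. Consider the condition

**(C)** There is $\psi\in(0,\theta]$ such that
$$g(\psi-\ell)\ge g(\psi)\qquad\text{and}\qquad g(\varphi-\ell)+h(\varphi)\ge0\quad\text{for all }\varphi\in[0,\psi].$$

The first inequality forces $\psi>\ell$. The second is automatic for $\varphi\le\varphi_*$.

**Theorem 1.** *Let $0<\alpha<2$.*

*(a) The angles $\theta\in(0,\pi)$ satisfying (C) form an interval $[\Theta(\alpha),\pi)$ with $\pi/2<\Theta(\alpha)<\pi$.*

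*(b) On $\mathbb R^d$, $d\ge1$, and on the half-line with a Dirichlet or Neumann condition, the eigenfunctions of (1.1) are complete if and only if $|\arg c|<\Theta(\alpha)$. Otherwise their closed span has infinite codimension.*

*(c) $\Theta(1)=\pi-\arcsin(\sqrt6/16)$, and $\Theta(\alpha)=\pi/2+\sqrt{2\alpha}+o(\sqrt\alpha)$ as $\alpha\to0$.*

Thus the answer to Almog's question is yes. For fixed $c$, completeness holds for all $\alpha>0$ exactly when $\operatorname{Re}c\ge0$. For fixed $\alpha$, it holds for all $c$ exactly when $\alpha\ge2$. (For $\alpha\ge2$ and $d\ge2$, apply Keldysh's theorem to each radial component.)

The second theorem needs neither analyticity nor homogeneity. Let $V\in C[0,\infty)$ be $C^1$ for large $x$, put $W=\operatorname{Im}V$, and assume
$$xW'(x)\to+\infty,\qquad |V'|\le CW'\quad\text{and}\quad W'\le CW\quad\text{for large }x.\tag{H}$$

**Theorem 2.** *Suppose that (H) holds and $\operatorname{Re}V$ is bounded below. Then the root functions of $-d^2/dx^2+V$ with $y'(0)=\beta y(0)$ are complete in $L^2(0,\infty)$ for all real $\beta$ outside a set of Hausdorff dimension zero.*

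This includes $V=i\log^{1+\varepsilon}(2+x)$, for which the resolvent lies in no Schatten class.

**Method.** As in Keldysh's argument, incompleteness means that $(L-\lambda)^{-1}f$ is entire for some $f\ne0$. The function $h$ already appears as a growth bound in [15, 17]; Tumanov's sufficient condition is $h(\ell)<0$. The new step is to split off a function $D$ which carries all the growth, has exponentially small $\bar\partial D$, and is exponentially small where the resolvent is bounded. This imposes stronger restrictions than growth alone. The converse combines an exact version of Davies's pseudomodes [4] with Hörmander's existence theorem.

## 2. Basic estimates

In this section $V$ satisfies (H), and $\operatorname{Re}V$ need not be bounded below. Let $L$ be the form sum $L_0+V$ in $L^2(0,\infty)$, where $L_0$ is one of the following:

* $-d^2/dx^2$ with $y'(0)=\beta y(0)$, $\beta\in\mathbb R\cup\{\infty\}$; in this case put $\gamma=0$;
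* the Friedrichs extension of $-d^2/dx^2+\gamma x^{-2}$, with $\gamma\ge-1/4$.

The resolvent is compact, and $L^*$ is the complex conjugate of $L$. The numerical range lies in a translate $\Sigma$ of a sector $\{0\le\arg\lambda\le\theta_1\}$ with $\theta_1<\pi$, and $\|(L-\lambda)^{-1}\|\le1/\operatorname{dist}(\lambda,\Sigma)$.

Write $\lambda=a+ib=re^{i\varphi}$ and $q=\gamma x^{-2}+V-\lambda$. Let $s$ and $Y$ be nonzero solutions of $y''=qy$ such that $s$ satisfies the condition at $0$ and $Y$ has finite form norm near $\infty$. Both can be chosen locally holomorphic in $\lambda$. Integration by parts gives
$$\operatorname{Im}(s'\bar s)(x)=\int_0^x\operatorname{Im}q\,|s|^2,\qquad -(Y'\bar Y)(x)=\int_x^\infty\big(|Y'|^2+q|Y|^2\big).\tag{2.1}$$

**Notation.** We write $P\lesssim Q$ if $P\le Ce^{Cr}Q$, and $P\approx Q$ if also $Q\lesssim P$. Factors of exponential type in $\lambda$ are therefore ignored. We put $[y]=(|y|^2+|y'|^2)^{1/2}$. The Cauchy transform
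$$\mathcal C\phi(\lambda)=\frac1\pi\int\frac{\phi(\mu)}{\lambda-\mu}\,dA(\mu)$$
satisfies $\bar\partial\,\mathcal C\phi=\phi$.

Suppose $-y''+qy=f$ on an interval $I$ of fixed length on which $|q|\le C(1+r)$. The Sobolev and Gronwall inequalities give
$$\sup_I[y]\le C(1+r)\big(\|y\|_{L^2(I)}+\|f\|\big),\qquad \sup_I[y]\lesssim\inf_I[y]+\|f\|.\tag{2.2}$$

**Lemma 2.1.** *The root functions are incomplete if and only if $u(\lambda)=(L-\lambda)^{-1}f$ is entire for some $f\ne0$. In that case their closed span has infinite codimension, and there are arbitrarily large $x_1$ for which $\lambda\mapsto u(x_1,\lambda)$ is not of exponential type.*

*Proof.* The function $u$ is entire exactly when all spectral projections annihilate $f$. Such $f$ form the orthogonal complement of the root functions of $L^*$, which are the conjugates of those of $L$. This space is invariant under the resolvent and contains no eigenvector, so it is zero or infinite-dimensional.

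Fix $x>0$. By (2.2), $|u(x,\lambda)|\le C_x(1+r)$ outside a translated sector of opening less than $\pi$. If $u(x,\cdot)$ has exponential type, the Phragmén–Lindelöf principle shows that it is an affine function of $\lambda$. If this holds for all $x$ in an interval, then $u$ vanishes on that interval, because $\|u(\lambda)\|\to0$ as $\lambda\to-i\infty$. Gronwall's inequality, started there, then shows that $u(x,\cdot)$ has exponential type for every $x>0$. Hence $u=0$ and $f=0$. ∎

**Lemma 2.2.** *Let $y''=qy$ on $[x_-,x_+]$, where $q$ is any $C^1$ function with $1\lesssim|\operatorname{Im}q|$, $|q|\lesssim1$ and $\int|q'|/|\operatorname{Im}q|\le C(1+r)$. Suppose $\pm\operatorname{Im}(y'\bar y)$ has the same strict sign as $\operatorname{Im}q$ throughout. Then*
$$[y](x_+)\approx[y](x_-)\exp\Big(\pm\int_{x_-}^{x_+}\operatorname{Re}\sqrt q\Big).$$

*Proof.* Put $\kappa=\sqrt q$ and $Z=\kappa y\pm y'$. The sign hypothesis gives
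$$|Z/y|\ge|\operatorname{Im}\kappa|\ge\frac{|\operatorname{Im}q|}{2|\kappa|},$$
so $|Z|\approx[y]$. Moreover $Z'/Z=\pm\kappa+\kappa'y/Z$, and the last term has modulus at most $|q'|/|\operatorname{Im}q|$. Now integrate. ∎

Fix any $x_1\ge2$ beyond which $xW'\ge1$ and the inequalities in (H) hold. Let $b_0=1+\max_{[0,x_1+1]}|W|$. For $b\ge b_0$ define $X=X(b)>x_1+1$ by
$$W(X)=b.$$
Then $\log X=o(b)$ and $0<X'(b)\le X$. Also $|q|\le Cr$ on $[1,X+2]$, and $|W(x)-b|\gtrsim1$ when $|x-X|\ge1/2$.

By (2.1), $s$ has no zero in $(0,X]$ and $Y$ has none in $[X,\infty)$. Normalize $s(x_1)=1$, and put
$$G(\lambda)=\int_{x_1}^X\operatorname{Re}\sqrt q\,dx,\qquad \Lambda=s'Y-sY',\qquad J(\lambda)=\frac{\Lambda}{Y(X)}.$$

**Lemma 2.3.** *For $b\ge b_0$ and $x_1\le x\le X$,*
$$[s](x)+\|s\|_{L^2(0,x)}\lesssim|s(x)|\approx\exp\int_{x_1}^x\operatorname{Re}\sqrt q,\qquad [Y](X)+\|Y\|_{L^2(X,\infty)}\lesssim|Y(X)|.$$

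*Proof.* By (2.1) and (2.2),
$$|s(x)s'(x)|\gtrsim\|s\|^2_{L^2(0,x-1/2)}\gtrsim[s](x)^2+\|s\|^2_{L^2(0,x)}.$$
This gives the first inequality, and the one for $Y$ is proved in the same way. On $[x_1,X-1/2]$ we have
$$\int\frac{|q'|}{|\operatorname{Im}q|}\le C\int\frac{W'}{b-W}\le Cr.$$
Lemma 2.2 and (2.2) now give the remaining assertion. ∎

Suppose that $u=(L-\lambda)^{-1}f$ is entire. Define
$$F(\lambda)=u(x_1,\lambda),\qquad D(\lambda)=\frac{u(X(b),\lambda)}{s(X(b),\lambda)}\quad(b\ge b_0).$$
The function $F$ is entire and $D$ is $C^1$.

**Lemma 2.4.** *We have $|F-D|\lesssim1$, $\ |\bar\partial D|\lesssim e^{-G}$ and $|JD|\lesssim1$.*

*Proof.* Since $(u/s)'=-s^{-2}\int_0^xfs$, Lemma 2.3 gives $|(u/s)'|\lesssim1/|s|\lesssim1$ on $[x_1,X]$. Integration proves the first bound. The second follows from $\bar\partial D=\frac i2X'(b)\,(u/s)'(X)$. The third follows from Green's formula, which reads
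$$JD=\frac1{s(X)}\int_0^Xsf+\frac1{Y(X)}\int_X^\infty Yf.\qquad∎$$

## 3. Accretive potentials

Since $\operatorname{Re}\sqrt q=((|q|+\operatorname{Re}q)/2)^{1/2}$, the function $G$ is nonincreasing in $a$. The next lemma exploits this by reflection.

**Lemma 3.1.** *On the quadrant $\{a\ge a_0,\ b\ge b_0\}$ let $F$ be holomorphic and let $D$ be $C^1$. Let $G\ge0$ be nonincreasing in $a$, with $G(a_0+ib)\le e^{o(b)}$. Suppose*
$$|F-D|\lesssim1,\qquad |D|\lesssim e^G,\qquad|\bar\partial D|\lesssim e^{-G}.$$
*Suppose also that $|D|\lesssim e^{-G}$ on $a=a_0$ and $|D|\lesssim1$ on $b=b_0$. Then $|F|\lesssim1$ on the quadrant.*

*Proof.* Translate so that $a_0=b_0=0$. Multiplying $F$ and $D$ by $C^{-1}e^{-C(1-i)\lambda}$ with $C$ large, we may replace every $\lesssim$ in the hypotheses by $\le$, and even assume $|\bar\partial D|\le e^{-G-a-b}$.

Fix $t>0$. Let $S=\{0\le a\le2t,\ b\ge0\}$ and $\lambda^*=2t-\bar\lambda$. Multiply $F$ and $D$ also by $\exp(-\varepsilon e^{-i(\lambda-t)/t})$, whose modulus on $S$ is at most $\exp(-\frac\varepsilon2e^{b/t})$. The inequalities persist on $S$, and now $F$ and $D$ tend to zero at infinity in $S$.

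Let $M=\sup_b|D(t+ib)|<\infty$. The maximum principle for $F$ gives $|D|\le M+3$ on the left half of $S$. Consider
$$H(\lambda)=D(\lambda)\overline{D(\lambda^*)}.$$
For $a\le t$ we have $G(\lambda^*)\le G(\lambda)$. By this and symmetry, $|H|\le1$ on $\partial S$, and
$$|\bar\partial H|\le(M+4)\,e^{-b-\min(a,\,2t-a)}\quad\text{on }S.$$
The exponential factor is at most $1$ and has integral at most $2$. Hence $|\mathcal C(1_S\bar\partial H)|\le3(M+4)$.

The maximum principle for the holomorphic function $H-\mathcal C(1_S\bar\partial H)$ now gives $|H|\le1+6(M+4)$. On the line $a=t$ we have $H=|D|^2$, so $M^2\le6M+25$ and $M<9$. Let $\varepsilon\to0$. Since $t$ was arbitrary, the lemma follows. ∎

**Proof of Theorem 2.** Let
$$\delta_\beta(\lambda)=\frac{|\Lambda|}{[s](0)\,[Y](0)}.$$
This is the chordal distance from $\beta$ to the Weyl function $m(\lambda)=Y'(0)/Y(0)$. We prove completeness whenever
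$$\int_{\mathbb C}\delta_\beta(\lambda)^{-\varepsilon}e^{-r}\,dA<\infty\quad\text{for some }\varepsilon>0.\tag{3.1}$$

The real $\beta$ violating (3.1) form a Borel set of dimension zero. Otherwise Frostman's lemma would give a compactly supported probability measure $\mu$ on this set, with $\mu(I)\le C|I|^{2\varepsilon}$ for some $\varepsilon>0$ and all intervals $I$. Then $\int\delta_\beta^{-\varepsilon}\,d\mu(\beta)$ would be bounded uniformly in $\lambda$, and Fubini's theorem would give (3.1) for $\mu$-almost every $\beta$.

Assume (3.1), and let $u$ be entire. For $b\ge b_0$, integrating $(Y/s)'=-\Lambda/s^2$ gives
$$\frac1J=s(X)\Big(\frac{Y(x_1)}\Lambda-\int_{x_1}^X\frac{dx}{s^2}\Big).$$
Thus $|F|\lesssim e^G/\delta_\beta$, by (2.2) and Lemmas 2.3 and 2.4. For $b<b_0$ set $G=0$. There (2.1) and (2.2) give $\|Y\|\lesssim[Y](0)$, so Green's formula yields the same bound.

If $|\lambda'-\lambda|\le e^{-r}$, then $G(\lambda')\le G(\lambda)+C(1+r)$. This follows from $\log X=o(b)$, $X'\le X$ and
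$$|\operatorname{Re}\sqrt z-\operatorname{Re}\sqrt{z'}|\le|z-z'|^{1/2}.\tag{3.2}$$
Apply the mean value inequality for $|F|^\varepsilon$ on this disc. With (3.1) it gives $|F|\lesssim e^G$ on $\mathbb C$. In particular $|F|\lesssim1$ for $b\le b_0$.

Choose $a_0$ so that $\|u(\lambda)\|\le\|f\|$ for $a\le a_0$; this is possible because $\operatorname{Re}V$ is bounded below. For such $\lambda$, (2.2) gives $|F|\lesssim1$ and, if $b\ge b_0$, $|D|\lesssim e^{-G}$. Lemma 3.1 now shows that $F$ has exponential type. This holds for every large $x_1$, so Lemma 2.1 gives completeness. ∎

**Remark.** This already answers Almog's question. For $V=ix^\alpha$, the rotation in §4.2 shows that $m$ is a constant multiple of a Herglotz function of $E=e^{-i\varphi_*}\lambda$. Hence $|m|^{\pm1}\le C(1+r)^2/|\operatorname{Im}E|$, and (3.1) holds for $\beta=0$ and $\beta=\infty$ with $\varepsilon=1/2$.

## 4. Power potentials

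From now on $V=cx^\alpha$ with $0<\alpha<2$, so that $\rho>1$, and $L_0$ is the Neumann or a Friedrichs operator. Parity for $d=1$, and spherical harmonics for $d\ge2$, decompose (1.1) into such operators. So it suffices to prove Theorem 1(b) for them.

Scaling and (3.2) give
$$G(\lambda)=r^\rho g(\varphi)+O(r)\qquad(0<\varphi\le\theta,\ b\ge b_0).\tag{4.1}$$

### 4.1. The functions $g$ and $h$

A *sinusoid* is a real solution of $v''+\rho^2v=0$. A continuous function is *trigonometrically convex* (t.c.) if $v''+\rho^2v\ge0$ in the sense of distributions. We use these standard facts [11, Ch. I].

* The maximum of two t.c. functions is t.c.
* On an interval shorter than $\ell$, a t.c. function lies below the sinusoid with the same end values. Passing to the limit, $v(\varphi-\ell)+v(\varphi)\ge0$ if $v$ is t.c. on $[\varphi-\ell,\varphi]$.
* If $A$ is holomorphic and $O(e^{Cr^\rho})$ for large $r$ in an open sector, its indicator $\limsup_{r\to\infty}r^{-\rho}\log|A(re^{i\varphi})|$ is t.c. or identically $-\infty$.

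Put
$$\xi=\sqrt{e^{i\varphi}-ct_0^\alpha}=\Big(\frac{\sin(\theta-\varphi)}{\sin\theta}\Big)^{1/2},\qquad p=t_0\xi,\qquad I=\int_0^{t_0}\sqrt{e^{i\varphi}-ct^\alpha}\,dt.$$
Differentiation and one integration by parts give
$$\partial_\varphi I=\xi\,\partial_\varphi t_0+i(\rho I-p/\alpha),\qquad \partial_\theta I=\xi\,\partial_\theta t_0+i(p-I)/\alpha.$$
Hence $g'=\rho\operatorname{Re}I-p/\alpha$, so $g\in C^1[0,\theta]$ and $g(0)=g'(0)=0$. We also obtain
$$w:=g''+\rho^2g=\frac{p\sin\theta}{2\alpha\sin\varphi\,\sin(\theta-\varphi)},\qquad\big((\alpha+2)\partial_\theta+2\partial_\varphi\big)g=p.\tag{4.2}$$
In particular $w$ has a positive lower bound on $[\varepsilon,\theta)$ for each $\varepsilon>0$.

Let $T_t$ be the sinusoid tangent to $g$ at $t$. By (4.2), $T_t\le g$ on $[t-\ell,t+\ell]\cap[0,\theta]$. At $\varphi=\theta$ we have $I=Be^{i\theta/2}$ and $p=0$. Since $\rho(\theta-\varphi_*)=\theta/2$, it follows that $\theta-\varphi_*<\ell$ and $T_\theta(\varphi)=B\sin\rho(\varphi-\varphi_*)$. Therefore
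$$-g\le h\le g,\qquad h(\theta)=-g(\theta)<0.\tag{4.3}$$
The function $h$ is t.c. on $[\varphi_*,\theta]$, so once it is negative it stays negative. Thus
$$h(\varphi)\ge0\quad\Longrightarrow\quad h\ge0\ \text{ on }[0,\varphi].\tag{4.4}$$

### 4.2. The size of $J$

Let $\omega=\theta/(\alpha+2)$ and $E=e^{-2i\omega}\lambda$. Solutions continue analytically to $-\omega\le\arg x\le0$. On the ray $x=e^{-i\mu}t$ the equation becomes $y''=q_\mu y$, where
$$q_\mu=\gamma t^{-2}+e^{i(\theta-(\alpha+2)\mu)}t^\alpha-e^{-2i\mu}\lambda.$$
In particular $q_\omega=\gamma t^{-2}+t^\alpha-E$.

Rotation preserves the condition at $0$. By the Liouville–Green theorem [14, Ch. 6, §§11–12], for each fixed $\lambda$ both $Y$ and $Y'$ are $O(\exp(-\varepsilon|x|^{1+\alpha/2}))$ at infinity in this closed sector. So (2.1) holds on each ray.

In particular, the eigenvalues lie on $\arg\lambda=\varphi_*$, and an eigenfunction restricted to the ray $\mu=\omega$ is a multiple of a real function. Rotating the contour shows that $\int_0^\infty s^2\ne0$ at an eigenvalue. Hence all root functions are eigenfunctions.

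**Lemma 4.1.** *Uniformly for $0<\varphi<\theta$ and $b\ge b_0$,*
$$\log|J|\le-r^\rho h(\varphi)+O(r+r^{\rho-1}).$$
*If moreover $|\operatorname{Im}E|\ge1$, then $\log|J|=-r^\rho h(\varphi)+O(r)$.*

*Proof.* By continuity we may assume that $r$ is large and $\operatorname{Im}E\ne0$.

*Step 1: the Wronskian.* Let $\tilde s,\tilde Y$ be the solutions on the ray $\mu=\omega$. Gronwall's inequality along an arc gives $[\tilde s](x_1)\approx1$, so $|\Lambda|\lesssim[\tilde Y](x_1)$. Taking the imaginary part of $\tilde s'/\tilde s-\tilde Y'/\tilde Y$ at $x_1$ and using (2.1) and (2.2), we also get
$$|\Lambda|\ge2|\operatorname{Im}E|\,\|\tilde s\|_{L^2(0,x_1)}\|\tilde Y\|_{L^2(x_1,\infty)}\gtrsim|\operatorname{Im}E|\,[\tilde Y](x_1).$$

*Step 2: transport of $Y$.* Let $R=C_0r^{1/\alpha}$ with $C_0$ large. Let $\Gamma$ run from $X$ to $R$, then along the circular arc to $Re^{-i\omega}$, and then radially to $x_1e^{-i\omega}$. Continue $\kappa=\sqrt q$ along $\Gamma$ from its principal value on $(X,R]$. We claim that, if $|\operatorname{Im}E|\ge1$,
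$$\log\frac{[\tilde Y](x_1)}{[Y](X)}=-\operatorname{Re}\int_\Gamma\kappa\,dx+O(r).\tag{4.5}$$

On the two straight pieces this follows from (2.1), (2.2) and Lemma 2.2. Indeed, $\int_{X+1}^R|q'|/\operatorname{Im}q=O(\log r)$ and $\int_{x_1}^R|q_\omega'|=O(r)$.

For the arc, fix $\varepsilon>0$ with $\theta+2\varepsilon<\pi$. If $C_0$ is large, then $q_\mu(t)$ lies in the convex sector $-\varepsilon\le\arg z\le\theta+\varepsilon$ for all $t\ge R$ and $0\le\mu\le\omega$. On the arc, $e^{-i\mu}\kappa=\sqrt{q_\mu}$ lies in this sector, and by (2.1) so does $-e^{-i\mu}Y'/Y$. Hence $Z=\kappa Y-Y'$ satisfies $|\kappa Y|+|Y'|\le C|Z|$. Now
$$d\log Z=-\kappa\,dx+(Y/Z)\,d\kappa,$$
and $\int|d\kappa/\kappa|=O(1)$ on the arc. This proves (4.5).

If $|\operatorname{Im}E|<1$, only the last piece needs a change. Put $k=\sqrt{q_\omega+2i}$, so that $|k|\ge1$ and $\operatorname{Re}k\le\operatorname{Re}\sqrt{q_\omega}+2/|k|$. Direct differentiation gives
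$$\Big|\frac d{dt}\log\big(|k\tilde Y|^2+|\tilde Y'|^2\big)\Big|\le2\operatorname{Re}k+2|k'/k|+2/|k|.$$
Here $\int_{x_1}^R|k'/k|=O(r)$, and
$$\int_{x_1}^R\frac{dt}{|k|}\le C\int_0^R\frac{dt}{|t^\alpha-\operatorname{Re}E|^{1/2}}=O(r^{\rho-1}).$$
So (4.5) holds with "$\le$" and an additional error $O(r^{\rho-1})$.

*Step 3: the integral.* At a cost $O(r)$ we may set $\gamma=0$, by (3.2), and extend $\Gamma$ to $0$. The function $cx^\alpha-\lambda$ crosses the negative axis at $x=X$. Thus $\kappa$ continues to $[0,X)$ as $-\sqrt{cx^\alpha-\lambda}$. On this segment,
$$\kappa(0)=i\sqrt\lambda,\qquad \operatorname{Re}\int_0^X\kappa\,dx=-r^\rho g(\varphi).$$

The contour $[0,X]+\Gamma$ bounds a circular sector. If $\varphi<\varphi_*$, the sector contains no zero of $cx^\alpha-\lambda$, and $\oint\kappa\,dx=0$. If $\varphi>\varphi_*$, it contains exactly one zero, $x_0=e^{-i\omega}E^{1/\alpha}$, and
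$$\oint\kappa\,dx=2\int_0^{x_0}\kappa\,dx=2iBE^\rho.$$
In both cases $\operatorname{Re}\int_\Gamma\kappa\,dx=r^\rho h(\varphi)$. Since $[Y](X)\approx|Y(X)|$, the lemma follows. ∎

## 5. Incompleteness implies (C)

Choose $f$ and $x_1$ as in Lemma 2.1, so that $F$ is not of exponential type.

We have $L^{-1}=H^{-1/2}MH^{-1/2}$, where $H=L_0+x^\alpha$ and $M$ is bounded. So $L^{-1}$ lies in a Schatten class. By Carleman's inequality [7, §XI.9], the resolvent multiplied by a regularized determinant is entire of finite order, as is the determinant. Hence $F$ has finite order.

By Lemmas 2.4 and 4.1 and the resolvent bound outside $\Sigma$, we have $\log^+|F|=O(r^\rho)$ on every ray except possibly $\varphi=0,\varphi_*,\theta$. Phragmén–Lindelöf in narrow sectors makes this estimate uniform. It then holds for $D$ as well. On $(0,\theta)$ define
$$v_0(\varphi)=\limsup_{r\to\infty}r^{-\rho}\log|D(re^{i\varphi})|,\qquad v=\max(v_0,-g).$$

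**Claim.** *The function $v$ is continuous, and it is t.c. on $\{v>-g\}$.*

Fix $\varphi_0$ and $\varepsilon>0$. Choose a sinusoid $k(\varphi)=\operatorname{Re}(\zeta e^{i\rho\varphi})$ and a small interval around $\varphi_0$ on which $\varepsilon<k+g<2\varepsilon$. By Lemma 2.4 and (4.1), $\bar\partial(De^{-\zeta\lambda^\rho})$ decays exponentially in the corresponding sector.

Subtracting its Cauchy transform, we see that $De^{-\zeta\lambda^\rho}$ differs there from a holomorphic function by a bounded one. Therefore $\max(v_0-k,0)$ is t.c., and so is $\max(v_0,k)$. The latter is continuous and within $2\varepsilon$ of $v$, which proves continuity of $v$ at $\varphi_0$. If $v(\varphi_0)+g(\varphi_0)>2\varepsilon$, it coincides with $v$ near $\varphi_0$. This proves the claim.

Lemmas 2.4 and 4.1, together with (4.3), give $v\le h$ away from $\varphi_*$. By continuity,
$$-g\le v\le h\le g\quad\text{on }(0,\theta).$$
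So $v$ extends continuously to $[0,\theta]$, with $v=-g$ at both ends.

Suppose $v\equiv-g$. Then $D\to0$ on each ray with $0<\varphi<\theta$, so $|F|\lesssim1$ on every ray except possibly two. By Phragmén–Lindelöf, $F$ has exponential type, contrary to our choice.

So $\{v>-g\}$ has a component $(\varphi_1,\psi)$. On it $v+g$ is positive and t.c., and it vanishes at both ends. Hence $\psi-\varphi_1\ge\ell$. For $\varphi_1+\ell\le\varphi\le\psi$ we obtain
$$g(\varphi-\ell)+h(\varphi)\ge v(\varphi-\ell)+v(\varphi)\ge0.$$
Also $g(\psi-\ell)\ge v(\psi-\ell)\ge-v(\psi)=g(\psi)$. Finally,
$$h(\varphi_1+\ell)\ge v(\varphi_1+\ell)\ge-v(\varphi_1)=g(\varphi_1)\ge0,$$
so $h\ge0$ on $[0,\varphi_1+\ell]$ by (4.4). Thus (C) holds. ∎

## 6. (C) implies incompleteness

**Step 1: an angular barrier.** Let $t$ be the largest number in $[0,\psi-\ell]$ such that $T_t\le h$ on $[t,t+\ell]$. It exists because the condition is closed and holds at $0$. Indeed $T_0=0$, and (C) gives $h(\ell)\ge0$, so (4.4) applies. Note that $t<\varphi_*$.

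If $t=\psi-\ell$, put $\tau=\psi'=\psi$. Then $T_t(\psi')=-g(\psi-\ell)\le-g(\psi')$.

If $t<\psi-\ell$, take $t_n\downarrow t$ with $t_n\le\psi-\ell$. The function $h-T_{t_n}$ has a negative minimum on $[t_n,t_n+\ell]$, at some point $\tau_n$. We have $\tau_n>\varphi_*$ because $T_{t_n}\le g$ on this interval. We have $\tau_n<t_n+\ell$ because, by (C),
$$(h-T_{t_n})(t_n+\ell)=h(t_n+\ell)+g(t_n)\ge0.$$
So the derivative vanishes at $\tau_n$. A limit point $\tau\in[\varphi_*,t+\ell]$ satisfies $T_t(\tau)=h(\tau)$ and $T_t'(\tau)=h'(\tau+)$. In this case put $\psi'=\theta$.

In both cases define
$$v=g\ \text{ on }[0,t],\qquad v=T_t\ \text{ on }[t,\tau],\qquad v=h\ \text{ on }(\tau,\psi'].$$
Then $\psi'>\ell$, $v\in C^1[0,\psi']$ and $v\le h$. At both ends of the interval, $v\le-g$. Moreover $v''+\rho^2v$ equals $0$ on $(t,\tau)$ and equals $w$ off $[t,\tau]$.

**Step 2: a holomorphic amplitude.** Fix $\sigma$ with $\max(1,\rho-1)<\sigma<\rho$. Since $\tau-t\le\ell<\pi/\sigma$, there is a strictly positive $\eta\in C^2[0,\psi']$ with $\eta''+\sigma^2\eta=0$ on $[t,\tau]$ and near $0$. Put
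$$\Phi=r^\rho v(\varphi)-r^\sigma\eta(\varphi),\qquad\Omega=\{0<\varphi<\psi',\ b>b_1\}.$$
Wherever $\eta''+\sigma^2\eta\ne0$, the function $v''+\rho^2v=w$ has a uniform positive lower bound. So $\Phi$ is subharmonic in $\Omega$ if $b_1\ge b_0$ is large.

By Hörmander's theorem [9, Theorem 4.4.4], there is a holomorphic function $A\not\equiv0$ on $\Omega$ with
$$\int_\Omega|A|^2e^{-2\Phi}(1+r^2)^{-3}<\infty.$$
Since $|\nabla\Phi|\le Cr^{\rho-1}$, the mean value inequality gives $\log|A|\le\Phi+O(r^{\rho-1})$ at distance at least $1$ from $\partial\Omega$.

Let $\chi$ be a smooth function with bounded gradient that vanishes outside $\Omega$ and within distance $1$ of $\partial\Omega$, and equals $1$ at points of $\Omega$ at distance at least $2$ from $\partial\Omega$. On $\operatorname{supp}\nabla\chi$ the angle $\varphi$ is within $O(1/r)$ of $0$ or $\psi'$, so $r^\rho(v+g)\le Cr^{\rho-1}$ there.

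The term $-r^\sigma\eta$ absorbs all the errors in (4.1) and Lemma 4.1. Thus, for some $\varepsilon>0$,
$$|AJ|\le Ce^{-2\varepsilon r^\sigma}\ \text{ on }\operatorname{supp}\chi,\qquad|A|e^G\le Ce^{-2\varepsilon r^\sigma}\ \text{ on }\operatorname{supp}\nabla\chi.\tag{6.1}$$

**Step 3: an almost holomorphic family of pseudomodes.** Define
$$e_\lambda(x)=\begin{cases}s(x),&x\le X,\\ s(X)Y(x)/Y(X),&x\ge X.\end{cases}$$
This function is continuous in $x$, and its derivative jumps by $-J$ at $X$. So $(L-\lambda)e_\lambda=J\delta_X$ in the form sense, where $\delta_X$ is the Dirac mass. With $K=L^{-1}$, this says
$$(1-\lambda K)e_\lambda=JK\delta_X.$$
By (2.2) and duality, $\|K\delta_X\|\lesssim1$.

The map $\lambda\mapsto e_\lambda\in L^2$ is $C^1$. It fails to be holomorphic only through $X(b)$. Since $(s/Y)'=\Lambda/Y^2$,
$$\bar\partial e_\lambda=\frac i2X'(b)\,J\,\frac{Y}{Y(X)}\,1_{(X,\infty)}.$$
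Lemma 2.3 and (2.2) therefore give
$$\|e_\lambda\|\approx e^G,\qquad\|\bar\partial e_\lambda\|+\|(1-\lambda K)e_\lambda\|\lesssim|J|.$$
Put $U=\chi Ae_\lambda$, extended by zero to $\mathbb C$. By (6.1), and because $\sigma>1$,
$$\|\bar\partial U\|+\|(1-\lambda K)U\|\le Ce^{-\varepsilon r^\sigma}.\tag{6.2}$$

The function $U$ is unbounded. Otherwise $\log|A|\le-r^\rho g+O(r)$ for large $r$ in a closed sector of opening $\ell$ inside $0<\varphi<\psi'$. In the variable $z=\lambda^\rho$, the function $A$ would then decay exponentially in a whole half-plane, which forces $A\equiv0$.

**Step 4: an entire resolvent.** The function $U_0=U-\mathcal C\bar\partial U$ is entire, and (6.2) gives $\|U_0-U\|\le C/(1+r)$. Hence $(1-\lambda K)U_0$ is a bounded entire function, and so equals a constant vector $f$. Since $U$ is unbounded, $U_0\not\equiv0$, and therefore $f\ne0$. Finally,
$$(L-\lambda)^{-1}f=K(1-\lambda K)^{-1}f=KU_0(\lambda)$$
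is entire. By Lemma 2.1, the closed span of the eigenfunctions has infinite codimension. ∎

Sections 5 and 6 reduce Theorem 1(b) to Theorem 1(a).

## 7. The critical angle

For $0<\varphi<\theta$ put $\nu=\sin\varphi/\sin(\theta-\varphi)$. Let $y=1-t^\alpha$ and $j(z)=\operatorname{Im}\sqrt{1+cz}$ for $z>0$. Then
$$g=p\int_0^1j(\nu y)\,dt,\qquad\frac{zj'(z)}{j(z)}=\frac12+\frac1{2|1+cz|}.\tag{7.1}$$
Since $\nu$ increases with $\varphi$, the ratio $p/g$ is strictly decreasing on $(0,\theta]$.

Let $M$ be the mean of $|1+c\nu y|^{-1}$ with respect to the weight $j(\nu y)\,dt$. Differentiating (7.1) gives
$$\frac{g'}g=\rho\cot\varphi+\frac{M\nu\sin\theta}{2\sin^2\varphi}.\tag{7.2}$$

### Proof of Theorem 1(a)

The set of angles satisfying (C) is closed in $(0,\pi)$, by continuity and because $\psi\in[\ell,\theta]$. It does not meet $(0,\pi/2]$, since for those angles $g$ is strictly increasing by (7.2).

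*It contains all angles near $\pi$.* If $\theta_n\to\pi$ and $\varphi_n\to\varphi\in(0,\pi)$, Fatou's lemma gives
$$\liminf g(\varphi_n)\ge\int_0^\infty\operatorname{Im}\sqrt{e^{i\varphi}+t^\alpha}\,dt=\infty,$$
because $\alpha<2$. So $g\to\infty$ locally uniformly on $(0,\pi)$ as $\theta\to\pi$. Since $\ell<\pi$, it follows that $g(\varphi-\ell)+g(\varphi)\to\infty$ uniformly on $[\varphi_*,\theta]$. Also $g(\theta-\ell)\to\infty$, while $g(\theta)\le B$. Hence (C) holds with $\psi=\theta$.

*It is closed under increasing $\theta$.* Replace $\theta$ by $\theta+(\alpha+2)\varepsilon$, and replace $\varphi,\psi$ by $\varphi+2\varepsilon,\psi+2\varepsilon$. This leaves $\varphi-\varphi_*$ unchanged, and $dg/d\varepsilon=p$ by (4.2). So the second inequality in (C) persists, and becomes strict on $(\varphi_*,\psi]$.

The derivative of $g(\psi-\ell)-g(\psi)$ with respect to $\varepsilon$ is $p(\psi-\ell)-p(\psi)$. This is positive whenever $g(\psi-\ell)\ge g(\psi)$, because $p/g$ is strictly decreasing. So the first inequality persists too. ∎

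### Proof of Theorem 1(c)

*Small $\alpha$.* Fix $k>0$, let $\theta=\pi/2+k\sqrt\alpha$, and let $\alpha\to0$. Since $|1+cz|\ge\sin\theta$, (7.1) shows that $j(\nu y)/y^2$ decreases in $y$. By Chebyshev's integral inequality, the mean of $y$ for the weight $j(\nu y)\,dt$ is at most
$$\frac{\int_0^1y^3\,dt}{\int_0^1y^2\,dt}=\frac{3\alpha}{1+3\alpha}.$$
Jensen's inequality then gives $(1+3\alpha\nu)^{-1}\le M\le1/\sin\theta$. For $\varphi=\pi/2+z\sqrt\alpha$ with $0<z<k$, formula (7.2) becomes
$$\sqrt\alpha\,\frac{g'}g=-z+o(1)+\frac1{2(k-z)+o(1)},$$
uniformly in $z$, with a positive denominator.

If $k<\sqrt2$, then $2z(k-z)\le k^2/2<1$. So $g'>0$ on $(0,\theta)$ for small $\alpha$, and (C) fails. If $k>\sqrt2$, then $g'<0$ for $z$ in a fixed neighbourhood of $k/2$. Since $\ell$ and $\theta-\varphi_*$ are $O(\alpha)$, condition (C) holds with $\psi=\pi/2+k\sqrt\alpha/2<\varphi_*$. This proves the asymptotic formula.

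*The case $\alpha=1$.* Here $\ell=2\pi/3$. With $\tau=\theta-\varphi$,
$$g=\frac23\Big(\frac{\sin^{3/2}\tau}{\sqrt{\sin\theta}}+\sin\frac{\theta-3\tau}2\Big).$$
For $0\le\tau\le\theta-\ell$ put
$$N(\tau)=\sin^{3/2}\Big(\frac\pi3-\tau\Big)-2\sqrt{\sin\theta}\,\sin\frac{\theta-3\tau}2,\qquad N_\pm=N\pm\sin^{3/2}\tau.$$
Up to the factor $\frac32\sqrt{\sin\theta}$, the function $N_+$ equals $g(\varphi-\ell)+h(\varphi)$ and $N_-$ equals $g(\varphi-\ell)-g(\varphi)$. Both $N$ and $N_+$ are t.c.

Take $\theta=\pi-\arcsin(\sqrt6/16)$, and define the acute angle $\tau_0$ by $\sin\tau_0=(3-\sqrt5)\sin\theta$. The addition formulas give
$$\sin\Big(\frac\pi3-\tau_0\Big)=(3+\sqrt5)\sin\theta,\qquad\cos\frac{\theta-3\tau_0}2=\frac14,$$
$$\cos\tau_0=\frac{\sqrt2(9+\sqrt5)}{16},\qquad\cos\Big(\frac\pi3-\tau_0\Big)=\frac{\sqrt2(9-\sqrt5)}{16}.$$
Using $\sqrt{3\pm\sqrt5}=(\sqrt5\pm1)/\sqrt2$, we find $N_+(\tau_0)=N_+'(\tau_0)=0$. Hence $N_+\ge0$. Since $N_-(0)=N_+(0)$, condition (C) holds with $\psi=\theta$.

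Suppose (C) held at a smaller angle. By the proof of (a), it would hold at this $\theta$ with the second inequality strict on $(\varphi_*,\psi]$. That forces $\theta-\psi>\tau_0$. But $N(\tau_0)<0$ and $N(\theta-\ell)=-\sin^{3/2}\theta<0$. So $N_-\le N<0$ on $[\tau_0,\theta-\ell]$, which contradicts the first inequality in (C). ∎

## 8. Growth of the spectral projections

The same estimates give the growth rate of the spectral projections, the quantity studied in [13]. The case $\alpha=1$ is due to Henry [8].

**Corollary 8.1.** *For the Dirichlet or Neumann operator on the half-line, with $0<\alpha<2$ and $0<\theta<\pi$,*
$$\lim_{n\to\infty}\frac{\log\|P_n\|}n=\frac{2\pi g(\varphi_*)}B.$$

*Proof.* At an eigenvalue, $s=e_\lambda$ and $\|P_n\|=\|s\|^2/|\int s^2|$. Here $\|s\|\approx e^G$, and $|\int s^2|=\|\tilde s\|^2$ by rotation.

The function $\tilde s$ is a multiple of a real eigenfunction of $-d^2/dt^2+t^\alpha$, and $[\tilde s](0)\approx1$. Since $|\tilde s'|^2+(E-t^\alpha)|\tilde s|^2$ decreases, $[\tilde s]\lesssim1$ on $[0,E^{1/\alpha}]$. Beyond that point $|\tilde s|$ decreases, and it decays at least like $e^{-t}$ once $t^\alpha\ge E+1$. Hence $\|\tilde s\|\approx1$.

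So $\log\|P_n\|=2g(\varphi_*)|\lambda_n|^\rho+O(|\lambda_n|)$. Weyl's law $B|\lambda_n|^\rho\sim\pi n$ [3] completes the proof. ∎

This rate is a smooth function of $\theta$. The loss of completeness at $\Theta(\alpha)$ is therefore not visible in the exponential growth rate of the projections.
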